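\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\E{\mathcal{E}}
\def\W{\mathcal{W}}
\def\OO{\mathcal{O}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\T{\mathbf{T}}
\def\Gm{\mathbf{G}_m}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A Short Proof that the Eigencurve is Proper\\ at Integral Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The points of the eigencurve $\E$ of \cite{eigencurve,eigenvarieties} correspond to normalized overconvergent eigenforms with nonzero $U$-eigenvalue. Coleman and Mazur asked whether a family of such forms over a punctured disk can acquire infinite slope at the puncture. One calls the weight map $\pi:\E\to\W$ \emph{proper} if this never happens. Buzzard and Calegari~\cite{buzcal} proved properness for $p=2$ and tame level $1$, and Calegari~\cite{cal,caljournal} proved it at integral weights for every prime and tame level. Diao and Liu~\cite{diaoliu} settled the general case using $p$-adic Hodge theory in families; see~\cite{zhu} for Hilbert modular forms. Ye~\cite{ye} returned to the method of~\cite{buzcal}, computing Hodge--Tate maps in order to extend Pilloni's sheaves into the supersingular region.

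We give a simpler proof of Calegari's theorem. Write $\chi$ for the cyclotomic character, $D$ for the closed unit disk with coordinate $t$, and $D^\times=D\setminus\{0\}$.

\begin{theorem}\label{main}
Let $p$ be any prime, let $N\ge1$ be prime to $p$, and let $h:D^\times\to\E$ be a morphism to the $p$-adic eigencurve of tame level $N$. Assume that $\pi\circ h$ extends to $D$, with value $\kappa=\chi^k\psi$ at the origin, where $k\in\Z$ and $\psi$ has finite order and conductor dividing $N$. Then $h$ extends to a morphism $D\to\E$ over $\W$.
\end{theorem}

The idea is to replace the family, from the outset, by its \emph{formal} Taylor series at the puncture. After a twist to weight $k$, this is a power series $g$ in $t$ with overconvergent coefficients, and it satisfies
$$U\bigl(\exp(s\log u)\,g\bigr)=\lambda g.$$
Here $s(t)$ measures the change in weight, $\lambda(t)$ is the $U$-eigenvalue, and $u$ is a modular unit. Dividing a formal series by a power of $t$ only renumbers its coefficients. Hence the usual analytic continuation of finite slope forms applies to $g$ even if $\lambda(0)=0$. It makes $g(0)$ too overconvergent to be killed by $U$.

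We therefore never continue an individual member of the family or take a limit of forms, and the exponential above need not converge. We also avoid the main computation of~\cite{cal}, a congruence between a lift of the Hasse invariant and its image under Frobenius (compare~\cite{wan}). In its place we use that a unit on an annulus has a dominant term. Beyond the construction of $\E$, the only input is the theory of the canonical subgroup.

The overall strategy is that of~\cite{buzcal}. From that paper we also take the injectivity of $U$ (Lemma~\ref{inj}), the comparison of Laurent expansions (in Lemma~\ref{taylor}), and the form $\Theta$, which is used there for $p=2$. Both lemmas are proved in full below. The twisting of $U$ is due to Coleman~\cite{coleman}. Taylor coefficients at the puncture appear in the last step of~\cite{cal}, where they improve the radius of a limit form that has already been constructed.\footnote{Our comparisons are with the preprint~\cite{cal}. As we recall it, the journal version~\cite{caljournal} quotes the congruence from~\cite{wan} and does without this last step, so we claim no novelty for omitting the step.}

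The proof of Theorem~\ref{main} ends with Section~\ref{families}. Section~\ref{general} is a supplement, on which nothing else depends. It shows that the same formal series also gives a short new proof of the theorem of Diao and Liu.

\section{Overconvergent Modular Forms}\label{over}

This section collects standard material. We work over $\C_p$, with $\val(p)=1$. Let $X$ be the compact modular curve of level $\Gamma_1(N)\cap\Gamma_0(p)$. If $N<5$, we replace $N$, in the levels of modular curves only, by a multiple which is at least $5$ and prime to $p$; this only enlarges the spaces of forms below. We write points of $X$ as pairs $(E,C)$, suppressing the tame level structure.

The theory of the canonical subgroup (\cite[Chapter~3]{katz}, \cite[\S\S3--5]{wild}) provides a function $v:X\to[0,1]$ with the following properties.
\begin{itemize}
\item[(X1)] The supersingular locus is a finite disjoint union of annuli $0<\val(z)<1$, on which $v=\val(z)$. For rational $0\le r<1$, the locus $X(r)=\{v\le r\}$ is a connected affinoid. It is the union of the ordinary component $X(0)$ containing $\infty$ and the annuli $0<\val(z)\le r$.
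\item[(X2)] If $v(E,C)<p/(p+1)$, then $C$ is canonical and $v(E,C)$ is the valuation of the Hasse invariant. One has $v(E,C)=p/(p+1)$ exactly when $E$ has no canonical subgroup.
\end{itemize}
Put $M_k(r)=H^0(X(r),\omega^{\otimes k})$. By connectedness, $q$-expansion at $\infty$ embeds this space in $\C_p[[q]]$. Define $U(\sum a_nq^n)=\sum a_{pn}q^n$ and $VF=F(q^p)$, so that $U(VF\cdot G)=F\cdot UG$.
\begin{itemize}
\item[(X3)] For $r<1/(p+1)$, the operator $V$ is induced by Frobenius $X(r)\to X(pr)$. For $r\le1/(p+1)$, the operator $U$ maps $M_k(r)$ to $M_k(pr)$, and on $X(pr)$ we have
$$p\,(UG)(E,C)=\sum_{H\ne C}\phi_H^*\,G(E/H,E[p]/H).$$
Here $H$ runs over subgroups of order $p$, and $\phi_H:E\to E/H$ is the quotient map.
\end{itemize}

To vary the weight, we use
$$\Theta=\frac{\Delta(q)^p}{\Delta(q^p)}=\prod_{n\ge1}\left(\frac{(1-q^n)^p}{1-q^{pn}}\right)^{24}\in1+pq\Z[[q]].$$
This is a modular form of weight $w=12(p-1)$ on $\Gamma_0(p)$. It vanishes only at the cusp $0$, so it has no zero on any $X(r)$. For small $s$, let $\eta(s)$ be the weight $a\mapsto\exp(ws\log a)$, and let $\Theta^s$ be the $q$-series $\exp(s\log\Theta)$.

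We use the following facts from the construction of $\E$ \cite{coleman,eigencurve,eigenvarieties}.
\begin{itemize}
\item[(E1)] The Hecke operators $T_n$ are functions on $\E$ bounded by $1$, with $T_1=1$ and $T_{pn}=UT_n$. The map $(\pi,U^{-1}):\E\to\W\times\Gm$ is finite, and the fibres of $\pi$ are discrete.
\item[(E2)] The curve $\E$ is admissibly covered by affinoids $\Sp\T$. Here $\T\subset\mathrm{End}_R(P)$ is the Hecke algebra of a finite projective direct summand $P$ of the module of overconvergent families over an affinoid $\Sp R\subset\W$.
\item[(E3)] Let $S$ be an affinoid, and let $s\in\OO(S)$ be sufficiently small. The overconvergent families over $S$ of weight $\chi^k\psi\,\eta(s)$ are the series $\Theta^sg$, where $g\in M_k(r)\widehat\otimes\OO(S)$ for some $r>0$, and $g$ has tame level $N$ and character $\psi$.
\end{itemize}
Usually (E3) is stated with the Eisenstein family in place of $\Theta^s$. The two versions agree, as in \cite[Remark~2.1]{buzcal}. Indeed, by \cite[Corollary~B4.5.2]{coleman} one may use powers of the weight one Eisenstein series $E_1$, and $\Theta/E_1^w$ is an overconvergent function congruent to $1$.

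Finally, we recall how a map to $\E$ gives a family of $q$-expansions.

\begin{lemma}\label{dual}
Let $S$ be an affinoid, and let $h:S\to\Sp\T$ be a morphism with $h^*(U)-1$ invertible. Then $\sum_{n\ge1}h^*(T_n)q^n$ is the $q$-expansion of an element of $P\otimes_R\OO(S)$.
\end{lemma}

\begin{proof}
The $\T$-linear map $\T\to P^\vee=\mathrm{Hom}_R(P,R)$ given by $\tau\mapsto a_1\circ\tau$ sends $T_n$ to the $n$th coefficient $a_n$. A form with $a_n=0$ for all $n\ge1$ is killed by $U-1$. Applied to $P$, this shows that $U-1$ kills the kernel of our map. Applied to the fibres of $P$, it shows that the cokernel is supported on $U=1$. The map is thus an isomorphism after inverting $U-1$, so $h^*$ defines an element of $\mathrm{Hom}_R(P^\vee,\OO(S))=P\otimes_R\OO(S)$. Its $n$th coefficient is $h^*(T_n)$, and its constant term vanishes because $a_0\circ(U-1)=0$.
\end{proof}

\section{A Modular Unit}\label{unit}

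Let $u=\Theta/V\Theta$. For $r<1/(p+1)$, this is a unit on $X(r)$, by (X3).

\begin{lemma}\label{log}
If $0<r<1/(p+1)$, then $\log u\in M_0(r)$.
\end{lemma}

\begin{proof}
The $q$-expansion of $u$ is $1$ modulo $p$. Hence $|u-1|<1$ on $X(0)$, and so on $X(\epsilon)$ for some $\epsilon>0$. On each annulus $0<\val(z)\le r$, the unit $u$ has the form $az^n(1+b)$, with $a$ constant and $|b|<1$ at every point. Restricting to $\val(z)\le\epsilon$ shows that $n=0$ and $|a-1|<1$. Thus $|u-1|<1$ on the whole affinoid $X(r)$, and the logarithmic series converges there.
\end{proof}

\section{Families of Eigenforms}\label{families}

Let $h$ be as in Theorem~\ref{main}, and set
$$f=\sum_{n\ge1}h^*(T_n)q^n,\qquad\lambda=h^*(U),\qquad\text{so that}\quad Uf=\lambda f.$$
A bounded function on $D^\times$ has no negative powers of $t$ in its Laurent expansion. By (E1), therefore, $\lambda$ and the coefficients of $f$ lie in $\OO(D)$. Note that $\lambda$ has no zero on $D^\times$.

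It is enough to show that $\lambda(0)\ne0$. For then we may pull $\E$ back along $(\pi\circ h,\lambda^{-1}):D\to\W\times\Gm$, obtaining $\Sp B$ with $B$ finite over $\OO(D)$. The morphism $h$ gives an $\OO(D)$-algebra map $B\to\OO(D^\times)$. Its values are integral over $\OO(D)$, hence bounded, hence in $\OO(D)$. This is the required extension.

Suppose, then, that $\lambda(0)=0$. Shrink $D$ and rescale $t$ so that $|\lambda|<1$ on $D$ and $\pi\circ h=\kappa\,\eta(s)$, where $s\in t\OO(D)$ is small enough for (E3). Write
$$g=\Theta^{-s}f=\sum_{j\ge0}g_jt^j\in\C_p[[q]][[t]].$$
Setting $t=0$ gives
\begin{equation}\label{zero}
g_0=q+\cdots\ne0,\qquad Ug_0=0.
\end{equation}

\begin{lemma}\label{taylor}
For some $r>0$, we have $g\in M_k(r)[[t]]$.
\end{lemma}

\begin{proof}
Cover the circle $S=\{|t|=1\}$ by finitely many affinoids $S_i$, each mapped by $h$ into some $\Sp\T$. By Lemma~\ref{dual} and (E3), there is an $r>0$ such that $g$ is a section of $\omega^{\otimes k}$ on each $X(r)\times S_i$. These sections glue, since their $q$-expansions agree. Thus $g=\sum_{j\in\Z}G_jt^j$ on $S$, with $G_j\in M_k(r)$. Comparing coefficients of $q^nt^j$ gives $g_j=G_j$ for $j\ge0$.
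\end{proof}

From now on, $t$ is a formal variable.

\begin{lemma}\label{extend}
We have $g\in M_k(1/(p+1))[[t]]$.
\end{lemma}

\begin{proof}
In Lemma~\ref{taylor} we may take $r=p^{-n}/(p+1)$ with $n\ge0$. It suffices to show that, if $n\ge1$, we may replace $r$ by $pr$. Since $\Theta^s=V(\Theta^s)\exp(s\log u)$, the equation $Uf=\lambda f$ reads
$$\lambda g=U\bigl(\exp(s\log u)\,g\bigr).$$
As $s(0)=0$, Lemma~\ref{log} gives $\exp(s\log u)\in M_0(r)[[t]]$. Hence $\lambda g\in M_k(pr)[[t]]$ by (X3). But $\lambda$ is a power of $t$ times a unit of $\C_p[[t]]$, so $g\in M_k(pr)[[t]]$.
\end{proof}

In particular, $g_0\in M_k(1/(p+1))$. The following lemma of Buzzard and Calegari now contradicts~\eqref{zero}, and proves Theorem~\ref{main}.

\begin{lemma}\label{inj}
The operator $U$ is injective on $M_k(1/(p+1))$.
\end{lemma}

\begin{proof}
Suppose that $UG=0$, and let $E$ have no canonical subgroup. By (X2), all $p+1$ points $(E,C)$ lie in $X(p/(p+1))$. By (X3), the values $x_H=\phi_H^*G(E/H,E[p]/H)$ satisfy $\sum_{H\ne C}x_H=0$ for every $C$. So every $x_C$ equals $\sum_Hx_H$, and then $px_C=0$. As $E$ varies, we obtain infinitely many zeros of $G$ on a smooth connected affinoid curve. Hence $G=0$.
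\end{proof}

\section{Arbitrary Weights}\label{general}

\begin{theorem}[Diao--Liu]\label{all}
Theorem~\ref{main} holds for every $\kappa\in\W(\C_p)$.
\end{theorem}

Our proof uses none of Lemmas~\ref{log}, \ref{extend} and~\ref{inj}. It starts from the identity
\begin{equation}\label{sum}
\sum_{c\in\mu_{p^n}}f(cq)=p^n\lambda^nf(q^{p^n}).
\end{equation}
If $\lambda(0)=0$, the terms on the left cancel to high order in $t$. We show that they cannot, because the varying weight gives them different monodromy around a suitable annulus. (The substitution $q\mapsto-q$ was used in~\cite{buzcal} to study the kernel of $U$.) Besides semistable reduction of curves, we need two more published results.
\begin{itemize}
\item[(P)] A product of overconvergent families of any two weights is an overconvergent family of the product weight. This follows from their description as sections of line bundles~\cite{pilloni,ais}.
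\item[(K)] (Kolchin--Ostrowski~\cite{kolchin}.) Let $F\subset L$ be differential fields of characteristic zero with the same constants. Let $\ell_i\in L$ and $y_j\in L^\times$ satisfy $\ell_i'\in F$ and $y_j'/y_j\in F$. If these elements are algebraically dependent over $F$, then $F$ contains a nontrivial constant linear combination of the $\ell_i$, or a nontrivial product of integer powers of the $y_j$.
\end{itemize}

Suppose again that $\lambda(0)=0$, and define $s$ and $g$ as in Section~\ref{families}. Since $\lambda$ is not constant and the fibres of $\pi$ are discrete, $s\ne0$. Let $\nu$ be its order of vanishing at $t=0$.

By (P), the series $g$ is, locally on the circle, an overconvergent family of constant weight $\kappa$. By Coleman's definition, it is a fixed Eisenstein series times a family of fixed integral weight, and the proof of Lemma~\ref{taylor} applies to the second factor. Put $y=g_0$, a form of weight $\kappa$, and choose $m\ge1$ such that $\kappa^m=\eta(\sigma)$ with $\sigma$ small. Using (P) again, we find $0<r<p/(p+1)$ such that
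\begin{equation}\label{shape}
f=y\,\Theta^s\,G,\qquad G\in\bigl(\mathrm{Frac}\,M_0(r)\bigr)[[t]],\qquad y^m\in\Theta^\sigma M_0(r).
\end{equation}
We fix this $r$.

For $n\ge1$, let $Y$ be the compact modular curve of level $\Gamma_1(Np^n)\cap\Gamma_0(p^{2n})$. This group is normalized by $\tau\mapsto\tau+p^{-n}$. Hence $\mu_{p^n}$ acts on $Y$, fixing $\infty$, by $q\mapsto cq$. Pull $v$ back to $Y$, and let $\Omega$ be the connected component containing $\infty$ of the affinoid
$$\{x\in Y:\ v(cx)\le r\text{ for all }c\in\mu_{p^n}\}.$$
Then $\Omega$ is stable under $\mu_{p^n}$, and $u_c=\Theta(cq)/\Theta(q)$ is a unit on $\Omega$ with $u_c(\infty)=1$.

\begin{lemma}\label{residue}
There is a $j\ge1$, independent of $n$, such that if $c\in\mu_{p^n}$ has order $p^j$, then $du_c/u_c$ has nonzero residue on some annulus in $\Omega$.
\end{lemma}

\begin{proof}
Take a semistable model of $\Omega$ \cite{bl}. The valuation of a unit is constant above the smooth locus of each component of the reduction. Its slopes along the connecting annuli are the residues of its logarithmic differential. It therefore suffices to find $x\in\Omega$ with $\val u_c(x)\ne0$.

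There is an $x\in\Omega$ with $v(x)=r$. Otherwise the maximum principle would give $v\le r'<r$ on $\Omega$, and the affinoid $\Omega$ would be a connected component of the complete curve $Y$.

Let $c$ have order $p^j$. Over $\C$, multiplication by $p^j$ defines a cyclic isogeny $\C/\langle1,\tau\rangle\to\C/\langle1,\tau+a/p^j\rangle$ of degree $p^{2j}$, for $a$ prime to $p$. Thus there is a cyclic isogeny $\phi:E_x\to E_{cx}$ with
$$u_c(x)=p^{-jw}\,\phi^*\Theta(cx)/\Theta(x).$$
Measured by N\'eron differentials, $\Theta$ has bounded valuation on $X(r)$. So $\val u_c(x)=w(d-j)+O(1)$, where $d$ is the valuation of $\phi^*$ on N\'eron differentials, and the error is bounded independently of $j$ and $n$. It remains to bound $d$ in the same sense.

The curve $E_x$ is supersingular. If $Z$ is a parameter of its formal group, Weierstrass preparation gives $d=\sum_{0\ne Q\in\ker\phi}\val Z(Q)$. Let $b_i$ be the common value of $\val Z(Q)$ for $Q\in\ker\phi$ of order $p^i$; then $b_1\le1$. The Hasse invariant has valuation $r$, so the coefficients of $[p](Z)$ in degrees below $p^2$ have valuation at least $r$. Therefore
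$$b_{i+1}\le\max(b_i-r,\ b_i/p^2).$$
After a number of steps bounded in terms of $r$, we have $b_i\le r$, and from then on $b_{i+1}\le b_i/p^2$. Hence $b_i=O(p^{-2i})$, and $d\le\sum p^ib_i=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Take $n=j+\nu$. By Lemma~\ref{residue}, there is an annulus in $\Omega$ on which the integers $\rho(c)=\mathrm{Res}(du_c/u_c)$, defined for $c\in\mu_{p^n}$, do not all vanish on $\mu_{p^j}$. Note that $\rho(1)=0$.

Let $F=\mathrm{Frac}\,\OO(\Omega)\subset\C_p((q))$. Differentiation with respect to a nonconstant rational function on $Y$ makes both fields into differential fields with constants $\C_p$. Put
$$\ell_c=\log u_c,\qquad y_c=y(cq)/y(q),\qquad L=F(\ell_c,y_c:c\in\mu_{p^n})\subset\C_p((q)).$$
Then $\ell_c'\in F$. Also $y_c'/y_c\in F$, because $y_c^m\in\exp(\sigma\ell_c)F^\times$ by~\eqref{shape}.

If $\sum\alpha_c\ell_c\in F$ with $\alpha_c\in\C_p$, then $\sum\alpha_c\,du_c/u_c$ is exact on $\Omega$, so $\sum\alpha_c\rho(c)=0$. Choose a maximal set of $\ell_c$ linearly independent modulo $F$, and a maximal set of $y_c$ multiplicatively independent modulo $F^\times$. By (K), together they form a transcendence basis of $L/F$. It follows that there is an $F$-linear derivation $\delta$ of $L$ with
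$$\delta\ell_c=\rho(c),\qquad\delta y_c=0\qquad\text{for all }c.$$

Let $\delta$ act on $L[[t]]$ coefficientwise. It preserves divisibility by $\lambda^n$, and it multiplies
$$f(cq)/(y\Theta^s)=y_c\exp(s\ell_c)\,G(cq)$$
by $s\rho(c)$, since $G(cq)\in F[[t]]$. So~\eqref{sum} implies
$$s\sum_c\rho(c)f(cq)\equiv0\pmod{\lambda^n}.$$
The coefficient of $q^{p^i}$ on the left is $s\lambda^i\sum_c\rho(c)c^{p^i}$. For $i<j$, the series $s\lambda^i$ is not divisible by $\lambda^n$, so $\sum_c\rho(c)c^{p^i}=0$. As $\rho$ takes integer values, Galois conjugation over $\Q$ gives $\sum_c\rho(c)c^a=0$ whenever $p^j\nmid a$. By Fourier inversion, $\rho$ is constant on $\mu_{p^j}$. It therefore vanishes there, contrary to the choice of the annulus.
\end{proof}

\end{document}
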